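\documentclass{article}
\usepackage{amsmath,amssymb}
\title{\LARGE Reflection and tunnelling of a free particle\\ in deformed (quantum) four-dimensional space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The quantum motion of a free massive particle is determined in all cases where its classical quadratic trajectory in deformed space-time has a forbidden domain of time. For the hyperbola, the probability of tunnelling between the two branches is found in closed form. For the parabola, reflection is total. For the ellipse, the motion stays confined.
\end{abstract}

\section{Introduction}

The purpose of this paper is to carry the solution of the problem of free motion in deformed space-time from classical to quantum mechanics. Exactly solvable dynamics in deformed spaces goes back to Schr\"odinger's Kepler problem on the sphere \cite{SCH}. Lorentz invariant spaces with noncommuting coordinates were introduced by Snyder and Yang \cite{SY}. The general family, with three parameters $L^2,M^2,H$, is due to Khruschev and Leznov \cite{KL}.

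After the three-dimensional study \cite{LM}, Leznov \cite{L} showed that free trajectories in these spaces are quadratic curves. He also found that for some values of the parameters and of the mass there are intervals of time which the trajectory cannot enter. He suggested that a quantum particle is partly reflected from such an interval and partly tunnels through it, and he left this question open.

The field equation of the free particle is given in \cite{LF}; see also \cite{KH}. Later work treats classical motion in the related Snyder--de Sitter space \cite{IMM}, field theory on Yang's space \cite{HV}, nonrelativistic quantum mechanics \cite{MM}, and realizations of the $o(2,4)$ algebra \cite{MMM}. We know of no work that answers the question of \cite{L}.

We answer it here. A forbidden interval separating two branches occurs when $L^2>0$, $m_c^{-2}\equiv L^2/H^2-1/M^2>0$ and the mass $m$ exceeds $m_c$. In such a space we prove that a particle coming from the infinite past reaches the infinite future with probability
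\begin{equation}
\mathcal T=\tanh^2\pi\nu\;\frac{(\cosh\pi\rho-\cos\alpha)^2}{\cosh^2\pi\rho+\sinh^2\pi\nu},\qquad
\nu^2=\frac{m^2L^2}{h^2}-\frac94,\quad \rho^2=\frac{m_c^2L^2}{h^2}-4. \label{T}
\end{equation}
Here $h$ is the reduced Planck constant, and the angle $\alpha$ labels the representation. The formula is exact on both sides of $m_c$. It holds in every irreducible unitary representation that obeys the conditions imposed in \cite{L}. The other two kinds of forbidden domain are treated in Sections 6 and 7.

Several ingredients are known. Restrictions of representations of conformal groups to such subgroups are studied in \cite{KO}, and related spectral problems in \cite{N}. Reflection of waves in ordinary de Sitter space was computed by Mottola \cite{MOT}. The splitting of a power of $z$ into positive and negative frequencies is the device used by Unruh \cite{U}. The new step is to find the asymptotic behaviour of the noncommutative time operator along the motion.

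\section{Quantum (``deformed'') spaces}

Put $\lambda=1/L^2$, $\mu=1/M^2$, $\kappa=1/H$ and $\Delta=\lambda\mu-\kappa^2$. These are real numbers of any sign. We take $g={\rm diag}(1,-1,-1,-1)$ and write $t=x_0$ for the time, which is $x_4$ in \cite{L}. With the signs of \cite{LF}, the algebra is
\begin{equation}
\begin{gathered}
{}[p_i,x_j]=ih(g_{ij}I+\kappa F_{ij}),\quad [p_i,p_j]=ih\lambda F_{ij},\quad [x_i,x_j]=ih\mu F_{ij},\\
[I,p_i]=ih(\kappa p_i-\lambda x_i),\quad [I,x_i]=ih(\mu p_i-\kappa x_i),\quad [I,F_{ij}]=0 .
\end{gathered}\label{A}
\end{equation}
The $F_{ij}$ generate the Lorentz algebra, with $[F_{ij},x_k]=ih(g_{jk}x_i-g_{ik}x_j)$ and likewise for $p_k$.

Add to the Minkowski basis $e_i$ two vectors $u,v$ orthogonal to it, with $(u,u)=-\lambda$, $(u,v)=-\kappa$, $(v,v)=-\mu$. Then (\ref{A}) is the six-dimensional rotation algebra
$$
[J(a,b),J(c,d)]=ih\{(b,c)J(a,d)-(a,c)J(b,d)+(a,d)J(b,c)-(b,d)J(a,c)\},
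$$
where $F_{ij}=J(e_i,e_j)$, $p_i=J(e_i,u)$, $x_i=J(e_i,v)$ and $I=J(v,u)$.

As in \cite{L}, the correct Minkowski limit is secured by fifteen quadratic conditions and by the value of the Casimir operator:
\begin{gather}
J(a,b)J(c,d)-J(a,c)J(b,d)+J(a,d)J(b,c)=0,\label{P}\\
C\equiv I^2-\lambda x^2-\mu p^2+2\kappa\,xp+\tfrac12\Delta F^2=1.\label{C}
\end{gather}
Products are symmetrized, and $F^2=F_{ij}F^{ij}$. The square of the mass is the Casimir operator of the group of motions generated by $p$ and $F$:
$$
m^2=p^2-\tfrac12\lambda F^2 .
$$

By a representation we mean a unitary representation of the simply connected group of the algebra (\ref{A}). The generators and $m^2$ are essentially self-adjoint on its smooth vectors \cite{NS}.

\section{Free motion of the test particle}

In classical theory $[\ ,\ ]/ih$ becomes the Poisson bracket, and an observable $O$ changes in proper time $\tau$ by $\dot O=\{m^2/2,O\}$. The quantities $p,F$ are conserved. With $\xi=\lambda x-\kappa p$ the remaining equations are
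\begin{equation}
\dot x_k=Ip_k+F_{ki}\xi^i,\qquad \dot I=p\xi .\label{E}
\end{equation}
Conditions (\ref{P}) give
$$
\lambda IF_{ki}=\xi_kp_i-\xi_ip_k,\qquad \xi_kF_{ij}+\xi_iF_{jk}+\xi_jF_{ki}=0 .
$$
Contracting with $F$ we get $p^kF_{ki}\xi^i=-\frac12\lambda IF^2$ and $F_{ki}F^{ij}\xi_j=-\frac12F^2\xi_k$. Differentiation of (\ref{E}) now yields
\begin{equation}
\ddot x=m^2(\lambda x-\kappa p),\qquad \ddot I=\lambda m^2I .\label{O}
\end{equation}
The solutions are the quadratic curves of \cite{L}.

The quantum counterpart of this flow is the proper-time evolution of Fock and Stueckelberg \cite{FS},
$$
U(\tau)=\exp(i\tau m^2/2h).
$$
Its stationary states are the solutions of the field equation of \cite{LF}. Let $\Pi_+$ and $\Pi_-$ be the spectral projections of the operator $t$ on $t>0$ and $t\le0$. Define the strong limits
\begin{equation}
\Pi_\pm^{\rm in}=\lim_{\tau\to-\infty}U(\tau)^{-1}\Pi_\pm U(\tau),\qquad
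\Pi_\pm^{\rm out}=\lim_{\tau\to+\infty}U(\tau)^{-1}\Pi_\pm U(\tau).\label{LIM}
\end{equation}
A normalized state with $\Pi_-^{\rm in}\psi=\psi$ describes a particle coming from the past. It is transmitted with probability $\|\Pi^{\rm out}_+\psi\|^2$ and reflected with probability $\|\Pi^{\rm out}_-\psi\|^2$. Wherever we use these limits we prove that they exist. We also prove that the probability of every bounded interval of $t$ tends to zero, so the choice of the dividing point $t=0$ does not matter.

\section{Trajectories of motion and forbidden domains}

Let $m^2>0$. For $\lambda\ne0$ put $\bar x=x-\kappa p/\lambda$, $\bar t=\bar x_0$ and $Y=(\bar x,I)$. Equations (\ref{O}) and (\ref{C}) become
$$
\ddot Y=\lambda m^2Y,\qquad Q(Y)\equiv I^2-\lambda\bar x^2=1+m^2\Delta/\lambda .
$$
Differentiating the second equation twice gives $Q(\dot Y)=-\lambda m^2Q(Y)$. There are three cases, which correspond to the discussion of the discriminant in \cite{L}.

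{\it Hyperbola, $\lambda>0$.} The only negative term of $Q$ is $-\lambda\bar t^{\,2}$. Hence
$$
\dot t^{\,2}\ge m^2Q(Y),\qquad \lambda\bar t^{\,2}\ge-Q(Y).
$$
If $Q(Y)>0$, time runs monotonically over the whole axis. We have $Q(Y)<0$ exactly when $\Delta<0$ and $m>m_c$, where $m_c^2=\lambda/|\Delta|$. In that case $\bar t=\pm t_*\cosh\big(\sqrt\lambda\,m(\tau-\tau_0)\big)$ with $t_*>0$. The branches $Y$ and $-Y$ have the same ten integrals $p,F$, and the forbidden interval $|\bar t|<t_*$ separates them.

{\it Parabola, $\lambda=0$, $\kappa\neq0$.} Here $\ddot t=-\kappa m^2p_0$ is a nonzero constant, so a half-axis of time is forbidden. For $\lambda=\kappa=0$ the motion is uniform.

{\it Ellipse, $\lambda<0$.} The motion is periodic, and all times outside a finite interval are forbidden.

\section{Quantum motion in the hyperbolic case}

In this section $\lambda>0$ and $\Delta<0$. We assume $m_cL\ge2h$, so that $\rho$ in (\ref{T}) is real. For parameters of cosmic size, as in \cite{L}, $\rho$ is very large.

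\subsection{The representations}

The vectors $e_4=u/\sqrt\lambda$ and $e_5=m_c(v-\kappa u/\lambda)$ complete the $e_i$ to an orthonormal basis of signature $(+,-,-,-,-,+)$. In this basis
$$
p_i=\sqrt\lambda\,J_{i4},\quad \bar x_i=J_{i5}/m_c,\quad I=\sqrt\lambda\,J_{54}/m_c,\quad C=\tfrac12\Delta J_{AB}J^{AB}.
$$
Parametrize the universal covering of the cone $X^2=0$ by $X^0=r\sin\eta$, $X^5=r\cos\eta$, $(X^1,\dots,X^4)=r\omega$, where $\omega\in S^3$. Let $J_{AB}=ih(X_A\partial_B-X_B\partial_A)$ act on the functions
\begin{equation}
r^{-2-i\rho}\varphi(\eta,\omega),\qquad \varphi(\eta+\pi,-\omega)=e^{i\alpha}\varphi(\eta,\omega),\label{R}
\end{equation}
with squared norm $\int_{|\eta|<\pi/2}|\varphi|^2d\eta\,d\omega$. This is the unitary degenerate principal series $D_{\rho,\alpha}$. It is single-valued on $SO_0(2,4)$ for $\alpha=0,\pi$.

Conditions (\ref{P}) hold identically. On functions of degree $d$ on the cone, $\frac12J_{AB}J^{AB}=h^2d(d+4)$. Hence $C=h^2|\Delta|(\rho^2+4)=1$. The shifted time is
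$$
\bar t=\frac h{m_c}\,T,\qquad T=-i\partial_\eta .
$$
Under the subalgebra $\mathfrak k=o(2)\oplus o(4)$ the space splits into the types $(n,\ell)$. They are spanned by $e^{in\eta}Y_\ell(\omega)$, where $Y_\ell$ is a spherical harmonic of degree $\ell$ and $n\in\alpha/\pi+\ell+2\mathbb Z$. Each type occurs once.

We now show that no other representations need be considered. Let $\mathcal A$ be the enveloping algebra modulo the ideal generated by (\ref{P}). Its graded algebra is a quotient of the ring of polynomials on simple bivectors $a\wedge b$. This is the ring of $SL_2$-invariant polynomials of a pair $a,b\in\mathbb C^6$ \cite{W}.

The $o(4)$-invariants of the pair are generated by the Gram matrix $G$ of their four-dimensional parts and by two $SL_2$-spinors $s_\pm$ of $o(2)$-weight $\pm1$. The $SL_2$-invariants of these are generated by $\det G$, $s_+\wedge s_-$ and the three contractions $G_{++},G_{+-},G_{--}$ of $G$ with the spinors. They satisfy
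$$
G_{++}G_{--}=G_{+-}^2+(s_+\wedge s_-)^2\det G .
$$
So the invariants of weight zero are generated by $s_+\wedge s_-$, $\det G$ and $G_{+-}$. Equivalently, they are generated by the symbols of $T$, of the $o(4)$ Casimir operator $\Omega$, and of $C$. The action of $\mathfrak k$ is completely reducible, so induction on the degree shows that $T,\Omega,C$ generate all $\mathfrak k$-invariants of $\mathcal A$.

Take an irreducible representation obeying (\ref{P}) and (\ref{C}). The condition with indices $1,2,3,4$ equates the two $su(2)$ Casimir operators of $o(4)$. Thus the representation contains some type $(n,\ell)$. The same type occurs in $D_{\rho,\alpha}$ with $\alpha=\pi(n-\ell)$. By the preceding paragraph, all $\mathfrak k$-invariants act on it by the same scalars in both representations. An irreducible unitary representation is determined by the action of the $\mathfrak k$-invariants of the enveloping algebra on any one of its $\mathfrak k$-types \cite{HC}. Therefore {\it every irreducible representation obeying (\ref{P}) and (\ref{C}) is contained in some $D_{\rho,\alpha}$.}

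\subsection{The mass operator}

The group of motions preserves the section $X^5=1$ of the cone, which is an auxiliary de Sitter space. On it we put
\begin{equation}
\tan\eta=\sinh\theta,\qquad \varphi=(\cosh\theta)^{1/2+i\rho}\,\psi(\theta)\,Y_\ell(\omega).\label{SUB}
\end{equation}
For normalized $Y_\ell$ the norm becomes that of $\psi$ in $L^2(\mathbb R,d\theta)$. The restriction of the function (\ref{R}) to the section is $(\cosh\theta)^{-3/2}\psi Y_\ell$. On this restriction $m^2$ acts as
$$
-\lambda h^2\big(\cosh^{-3}\theta\;\partial_\theta\cosh^3\theta\;\partial_\theta-\cosh^{-2}\theta\;\nabla^2_{S^3}\big).
$$
Since $\nabla^2_{S^3}Y_\ell=-\ell(\ell+2)Y_\ell$, on $\psi$ we obtain
\begin{equation}
m^2=\lambda h^2\Big(K+\frac94\Big),\qquad K=-\partial_\theta^2-\frac{(\ell+\frac12)(\ell+\frac32)}{\cosh^2\theta}.\label{K}
\end{equation}
The operator $K$ is essentially self-adjoint on $C_0^\infty$, so (\ref{K}) is an equality of self-adjoint operators. Up to a phase, $U(\tau)=e^{isK/2}$ with $s=\lambda h\tau$.

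A solution of $K\psi=\nu^2\psi$, $\nu>0$, has the asymptotic form
$$
\big(\psi(y),\psi(-y)\big)\simeq a\,e^{i\nu y}+b\,e^{-i\nu y},\qquad y\to+\infty,\quad a,b\in\mathbb C^2 .
$$
One solution is $e^{i\nu\theta}\,{}_2F_1\big(-\ell-\frac12,\ell+\frac32;1-i\nu;\frac12(1-\tanh\theta)\big)$. By Gauss's connection formula, its coefficient of $e^{-i\nu\theta}$ at $\theta\to-\infty$ is
$$
\frac{\Gamma(1-i\nu)\Gamma(i\nu)}{\Gamma(-\ell-\frac12)\Gamma(\ell+\frac32)}=iq,\qquad q=\frac{(-1)^\ell}{\sinh\pi\nu}.
$$
The symmetry $\theta\to-\theta$ and conservation of flux then give
\begin{equation}
a=Sb,\qquad S=e^{i\delta}\tanh\pi\nu\begin{pmatrix}iq&1\\1&iq\end{pmatrix},\label{S}
\end{equation}
with a real phase $\delta$.

For $\gamma\in L^2(\mathbb R_+;\mathbb C^2)$ define a function $\psi_s[\gamma]$ of $\theta$ by
\begin{equation}
\big(\psi_s(y),\psi_s(-y)\big)=\chi_s[\gamma](y)\equiv|s|^{-1/2}e^{-iy^2/2s}\,\gamma(y/|s|),\qquad y>0,\label{AS}
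\end{equation}
and put $\chi_s[\gamma]=0$ for $y<0$. We use two standard facts of scattering theory \cite{RS}. Below, $o(1)$ always refers to the $L^2$ norm.

(a) For the free operator, as $s\to\pm\infty$,
$$
(e^{-is\partial_y^2/2}f)(y)=e^{\pm i\pi/4}|s|^{-1/2}e^{-iy^2/2s}\hat f(-y/s)+o(1).
$$

(b) For an exponentially decreasing potential the positive spectrum is absolutely continuous, and the wave operators exist and are complete.

It follows that each state $\psi$ in the subspace $K>0$ is a superposition of the above solutions with amplitudes $a(\nu)=S(\nu)b(\nu)$. The maps $\psi\mapsto a$ and $\psi\mapsto b$ are unitary onto $L^2(\mathbb R_+;\mathbb C^2)$, and they turn $K$ into $\nu^2$. Moreover,
\begin{equation}
e^{isK/2}\psi=\begin{cases}e^{-i\pi/4}\,\psi_s[a]+o(1),& s\to-\infty,\\ e^{i\pi/4}\,\psi_s[b]+o(1),& s\to+\infty.\end{cases}\label{IO}
\end{equation}

\subsection{The sign of time}

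The auxiliary variable $\theta$ is not the time of the particle. By (\ref{R}) the ends $\theta=\pm\infty$ are glued together at $\eta=\pi/2$, and the projections of $T$ mix them. We compute this mixing.

Put $\zeta=(-1)^\ell e^{i\alpha}$ and introduce the orthonormal vectors
\begin{equation}
w_\pm(\sigma)=\frac{\big(e^{\pm\pi\sigma/2},\ \pm i\bar\zeta\,e^{\mp\pi\sigma/2}\big)}{\sqrt{2\cosh\pi\sigma}}\in\mathbb C^2 .\label{W}
\end{equation}
Let $P_\pm(\sigma)$ be the orthogonal projections on them. We shall prove that
\begin{equation}
\Pi_+\psi_s[\gamma]=\psi_s[P_+(\rho\mp\nu)\gamma]+o(1),\qquad s\to\pm\infty .\label{KEY}
\end{equation}
The map $\gamma\mapsto\psi_s[\gamma]$ is isometric. By density and a partition of unity we may therefore take $\gamma$ smooth and supported in $[\nu_1,\nu_2]$, with $0<\nu_1<\nu_2<2\nu_1$.

{\it Step 1: the sign of $T$.} Use $z=\eta-\pi/2\in(-\pi/2,\pi/2)$ as the coordinate, and omit the factor $Y_\ell$. Then $e^{-|\theta|}=\tan(|z|/2)$, and (\ref{R}), (\ref{SUB}) give
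$$
\varphi_s(z)=(\sin|z|)^{-1/2-i\rho}\times\begin{cases}\psi_s(|\theta|),&z<0,\\ \zeta\,\psi_s(-|\theta|),&z>0.\end{cases}
$$
This function is supported in $|z|\le2e^{-\nu_1|s|}$. By the Schwarz inequality,
\begin{equation}
\|\varphi_s\|_{L^1}=O(e^{-\nu_1|s|/2}).\label{L1}
\end{equation}

Let $n_0$ be the least positive eigenvalue of $T$ for the given $\ell$. The projection $1_{T>0}$ has the kernel
$$
\frac1\pi\,\frac{e^{in_0(z-z')}}{1-e^{2i(z-z'+i0)}}=\frac{i}{2\pi(z-z'+i0)}+O(1),\qquad |z-z'|\le\frac{3\pi}4 .
$$
By (\ref{L1}) the bounded remainder contributes $o(1)$. The first term is the kernel of the projection $\mathcal P$ on positive frequencies in $L^2(\mathbb R,dz)$.

Put $y=\log(2/|z|)$. Let $V$ send a pair of functions $(\chi_1(y),\chi_2(y))$ to the function equal to $|z|^{-1/2-i\rho}\chi_1$ for $z<0$ and to $\zeta|z|^{-1/2-i\rho}\chi_2$ for $z>0$. It is a unitary map of $L^2(\mathbb R,dy;\mathbb C^2)$ onto $L^2(\mathbb R,dz)$. We have $y=|\theta|+O(z^2)$ and $\sin|z|=|z|(1+O(z^2))$. The function $\chi_s$ and its derivative are bounded, and their support has length $O(|s|)$. Hence
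$$
\varphi_s=V\chi_s[\gamma]+o(1).
$$

The projection $\mathcal P$ commutes with dilations. So $V^{-1}\mathcal PV$ is a matrix Fourier multiplier in $y$. The map $V$ takes a wave $e^{iky}$ to a homogeneous function of degree $-\frac12-i\sigma$, where $\sigma=\rho+k$. Among such functions, $(z+i0)^{-1/2-i\sigma}$ has only positive frequencies and $(z-i0)^{-1/2-i\sigma}$ has only negative ones. They equal $|z|^{-1/2-i\sigma}$ for $z>0$ and $\mp ie^{\pm\pi\sigma}|z|^{-1/2-i\sigma}$ for $z<0$. Thus they are proportional to $V(e^{iky}w_\pm(\sigma))$, and
$$
V^{-1}\mathcal PV=P_+(\rho-i\partial_y).
$$

A Fourier multiplier commutes with the free evolution. By fact (a) it acts on $\chi_s[\gamma]$, up to $o(1)$, through its value at $k=-y/s=\mp\nu$. This proves (\ref{KEY}) with $1_{T>0}$ in place of $\Pi_+$.

{\it Step 2: return from $\bar t$ to $t$.} The true time is a positive multiple of $B=T+cp_0$, where $c=\kappa m_c/\lambda h$. From (\ref{A}),
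$$
e^{-i\beta T}p_0\,e^{i\beta T}=p_0\cos\beta-m_cI\sin\beta .
$$
Duhamel's formula, applied to the smooth vector $\psi_s$, gives
\begin{equation}
\|(e^{i\beta B}-e^{i\beta T})\psi_s\|\le|c|\Big(|\beta|\,\|p_0\psi_s\|+\tfrac12m_c\beta^2\|I\psi_s\|\Big).\label{DU}
\end{equation}

On the section $X^5=1$ the operator $p_0$ is proportional to $\omega_4\partial_\theta+\tanh\theta\,\nabla\omega_4\cdot\nabla$, where $\nabla$ is the gradient on $S^3$. Its coefficients are bounded, and they remain so after conjugation by $(\cosh\theta)^{3/2}$. The operator $I$ acts on $\varphi$ as a first-order operator with bounded coefficients in $(\eta,\omega)$, and $\partial_\eta=\cosh\theta\,\partial_\theta$. Therefore
$$
\|p_0\psi_s\|=O(1),\qquad \|I\psi_s\|=O(e^{\nu_2|s|}).
$$

Choose $\nu_2/2<\nu_0<\nu_1$ and put $\epsilon=e^{-\nu_0|s|}$. Let $f$ be any smooth step, equal to $0$ near $-\infty$ and to $1$ near $+\infty$. Write
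$$
f(x)=f(0)+\frac1{\sqrt{2\pi}}\int\widehat{f'}(k)\,\frac{e^{ikx}-1}{ik}\,dk .
$$
Then (\ref{DU}) with $\beta=\epsilon k$ gives
$$
\|f(\epsilon B)\psi_s-f(\epsilon T)\psi_s\|=O\big(\epsilon+\epsilon^2e^{\nu_2|s|}\big)\to0 .
$$
For the given $\ell$, the operators $f(\epsilon T)$ and $1_{T>0}$ differ on $O(1/\epsilon)$ eigenvalues of $T$. Each Fourier coefficient of $\varphi_s$ is bounded by (\ref{L1}). Hence
$$
\|f(\epsilon T)\psi_s-1_{T>0}\psi_s\|^2=O(e^{(\nu_0-\nu_1)|s|})\to0 .
$$
So $f(\epsilon B)\psi_s=1_{T>0}\psi_s+o(1)$ for every smooth step $f$.

Now take two steps with $f_1\le1_{(0,\infty)}\le f_2$ and $f_2-f_1=1$ near zero. Then
$$
\|(\Pi_+-f_1(\epsilon B))\psi_s\|\le\|(f_2-f_1)(\epsilon B)\psi_s\|\to0 .
$$
This completes the proof of (\ref{KEY}). The last limit also shows that the probability of every bounded interval of $t$ tends to zero.

\subsection{The probability of transmission}

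By (\ref{IO}) and (\ref{KEY}), the limits (\ref{LIM}) exist on $K>0$ for each harmonic, and hence on the direct sum over all harmonics. The projection $\Pi_\pm^{\rm in}$ multiplies $a(\nu)$ by $P_\pm(\rho+\nu)$. The projection $\Pi_\pm^{\rm out}$ multiplies $b(\nu)$ by $P_\pm(\rho-\nu)$. Since $a=Sb$, the probability of transmission at given $\nu$ is
$$
\mathcal T=\big|w_-(\rho+\nu)^\dagger\,S\,w_+(\rho-\nu)\big|^2 .
$$
From (\ref{S}) and (\ref{W}),
$$
w_-(\rho+\nu)^\dagger S\,w_+(\rho-\nu)=ie^{i\delta}\tanh\pi\nu\;
\frac{\zeta e^{\pi\rho}+\bar\zeta e^{-\pi\rho}-2q\sinh\pi\nu}{2\sqrt{\cosh\pi(\rho+\nu)\cosh\pi(\rho-\nu)}} .
$$
The numerator equals $2(-1)^\ell[\cosh(\pi\rho+i\alpha)-1]$. Its modulus is $2(\cosh\pi\rho-\cos\alpha)$, which does not depend on $\ell$. The product under the root equals $\cosh^2\pi\rho+\sinh^2\pi\nu$. All the operators involved preserve subrepresentations, so by Section 5.1 we have proved the following.

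\medskip\noindent{\bf Theorem 1.} {\it Let $\lambda>0$, $\Delta<0$ and $m_cL\ge2h$. Every irreducible representation obeying (\ref{P}) and (\ref{C}) is contained in some $D_{\rho,\alpha}$. On its spectral subspace $m^2>9h^2/4L^2$ the limits (\ref{LIM}) exist and commute with $m^2$, and
$$
\Pi_-^{\rm in}\,\Pi_+^{\rm out}\,\Pi_-^{\rm in}=\mathcal T\;\Pi_-^{\rm in},
$$
where $\mathcal T$ is the function of $m^2$ given in (\ref{T}).}
\medskip

In particular, the probability does not depend on the momentum or the angular momentum of the particle. We note three consequences of (\ref{T}).

For large $\rho$ and $\nu$,
\begin{equation}
\mathcal T=\frac{1+O(e^{-\pi\rho}+e^{-2\pi\nu})}{1+e^{2\pi(\nu-\rho)}},\qquad \nu-\rho\simeq\frac{L(m-m_c)}h .\label{KE}
\end{equation}
This has the form of Kemble's formula for a parabolic barrier \cite{KE}. As $h\to0$ it tends to $1$ for $m<m_c$ and to $0$ for $m>m_c$, which is the classical result of Section 4.

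For $m_c\to\infty$ we get $\mathcal T=\tanh^2\pi\nu$. This agrees with the Bogoliubov coefficient, of modulus $1/\sinh\pi\nu$, found in \cite{MOT} for ordinary de Sitter space.

For $\alpha=\pi$ there is a mass with no reflection at all: $\mathcal T=1$ when $\sinh^2\pi\nu=\cosh\pi\rho$.

The phases in the derivation can be checked independently. By (\ref{SUB}) and (\ref{K}), $K$ is a three-term difference operator in the basis $e^{in\eta}$. Its coefficient for $n\to n+2$ is $\frac14(n-\ell+i\rho)(n+\ell+2+i\rho)$. The chain joining $n=-\infty$ to $n=+\infty$ therefore breaks exactly when $\rho=0$ and $e^{i\alpha}=1$. This is also exactly the case in which (\ref{T}) vanishes.

\section{Quantum motion in the parabolic case}

Let $\lambda=0$ and $\kappa\ne0$. This includes the ``exotic'' space of \cite{L}, in which only $H$ is finite. Conditions (\ref{P}) and (\ref{C}) are not needed here, so the particle may have any spin.

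The momenta commute, $m^2=p^2$, and
$$
[p_i,[p_j,x_k]]=h^2\kappa\,(g_{jk}p_i+g_{ik}p_j-g_{ij}p_k).
$$
The next commutator with $p$ vanishes. Let $\psi$ be a smooth vector and $f$ a Schwartz function. Conjugation by $e^{iap}$ acts on the algebra polynomially in $a$. Fourier transformation therefore shows that $f(p)\psi$ is smooth and that
$$
t f(p)\psi=f(p)\,t\psi-\frac{\partial f}{\partial p_i}\,[p_i,t]\psi+\frac12\frac{\partial^2f}{\partial p_i\partial p_j}\,[p_i,[p_j,t]]\psi .
$$
The operator $t$ is closed, and smooth vectors lie in the domain of every polynomial in $p$. Inserting a cutoff and then removing it extends the identity to $f=e^{i\tau p^2/2h}$. We obtain
$$
U(\tau)^{-1}t\,U(\tau)\psi=t\psi+\tau D\psi-\tfrac12\kappa\tau^2p^2p_0\,\psi ,
$$
where $D$ is a polynomial in the generators that does not depend on $\tau$. Thus the parabola survives as an operator identity.

The smooth vectors form a core for $p^2p_0$, because they include the dense set of its analytic vectors $f(p)\psi$, $f\in C_0^\infty$. Convergence on a core implies strong resolvent convergence \cite[Cor.~VIII.1.6]{KA}. In this sense
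$$
\tau^{-2}\,U(\tau)^{-1}t\,U(\tau)\to-\tfrac12\kappa\,p^2p_0
$$
both for $\tau\to+\infty$ and for $\tau\to-\infty$. Bounded continuous functions of these operators then converge strongly. On the subspace $m^2>0$ the limit operator has no kernel. Enclosing the step function between two continuous ones, as in Section 5.3, we conclude that the sign projections converge on this subspace. The probability of every bounded interval of $t$ again tends to zero.

\medskip\noindent{\bf Theorem 2.} {\it Let $\lambda=0$ and $\kappa\neq0$. In every representation, on the subspace $m^2>0$, both $\Pi_-^{\rm in}$ and $\Pi_-^{\rm out}$ exist and equal the projection on $\kappa p_0>0$. Reflection is total.}

\section{Quantum motion in the elliptic case}

Let $\lambda<0$, with $\Delta$ arbitrary, and take an irreducible representation obeying (\ref{P}). The algebra of motions is $o(2,3)$. We apply the ladder method familiar from its representation theory \cite{EV}. For $a=1,2,3$ put
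$$
E=\frac{p_0}{h\sqrt{|\lambda|}},\qquad Z_a=\frac{F_{a0}}h+\frac{ip_a}{h\sqrt{|\lambda|}},\qquad l_a=\frac{\epsilon_{abc}F_{bc}}{2h},\qquad \mathcal M=\frac{m^2}{h^2|\lambda|}.
$$
The vector $\vec Z$ lowers $E$ by one. The commutation relations and (\ref{P}) give
\begin{equation}
\vec Z^\dagger\!\cdot\vec Z=E(E-3)+\vec l^{\;2}-\mathcal M,\qquad \vec l\cdot\vec Z=0,\qquad \vec Z^\dagger\times\vec Z=2i(E-1)\vec l .\label{Z}
\end{equation}

The element $e^{2\pi iE}$ is central, and so it is a scalar. Hence the space is the direct sum of the subspaces $W_{E,j}$ on which $E$ is fixed and $\vec l^{\;2}=j(j+1)$. On $W_{E,j}$ the sum of the squares of the ten normalized generators of motions is $2E^2+2j(j+1)-\mathcal M$. So vectors of $W_{E,j}$ with bounded spectral support in $\mathcal M$ are smooth for the group of motions \cite{NS}, and (\ref{Z}) may be applied to them.

Since $\vec l\cdot\vec Z=0$, the operator $\vec Z$ changes $j$ by $\pm1$. Let $N_\pm\ge0$ be the corresponding parts of $\vec Z^\dagger\!\cdot\vec Z$ on $W_{E,j}$. Every vector operator satisfies $[\vec l^{\;2},\vec Z]=2\vec Z+2i\vec Z\times\vec l$. Multiplying this by $\vec Z^\dagger$ and using the last equation of (\ref{Z}), we find
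$$
jN_+-(j+1)N_-=-2(E-1)j(j+1).
$$
Together with the first equation of (\ref{Z}) this yields
\begin{align*}
(2j+1)N_+&=(j+1)\big[(E-j)(E-j-3)-\mathcal M\big],\\
(2j+1)N_-&=j\big[(E+j+1)(E+j-2)-\mathcal M\big].
\end{align*}

Call the pair $(E,j)$ occupied if $W_{E,j}$ contains a nonzero vector whose spectral measure for $\mathcal M$ is continuous and carried by $(0,\infty)$. Such a vector is not annihilated by $\mathcal M$ minus a constant, and $\vec Z$ commutes with the spectral projections of $\mathcal M$. So for an occupied pair:

(i) $E-j\notin[0,3]$, and $(E-1,j+1)$ is occupied;

(ii) if $j>0$, then $E+j\notin[-1,2]$, and $(E-1,j-1)$ is occupied.

Suppose an occupied pair exists. The substitution $p\to-p$ preserves all the relations used, so we may assume $E\ge0$. If $E\ge j$, repeated use of (i) brings $E-j$ into $[0,2)$, which contradicts (i). If $E<j$, step (ii) keeps $j-E>0$ fixed and lowers $E+j$ by two. It remains applicable as long as $E+j>0$. It therefore brings $E+j$ into $(0,2]$, which contradicts (ii).

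Thus there is no positive continuous spectrum. The orbit $U(\tau)\psi$ of a vector in the pure point subspace has compact closure. The projections $1_{|t|>R}$ tend to zero uniformly on compact sets as $R\to\infty$. This gives our last result.

\medskip\noindent{\bf Theorem 3.} {\it Let $\lambda<0$. In every irreducible representation obeying (\ref{P}), the operator $m^2$ has pure point spectrum on the subspace $m^2>0$. For every $\psi$ in this subspace,
$$
\lim_{R\to\infty}\ \sup_\tau\|1_{|t|>R}\,U(\tau)\psi\|=0 .
$$}

\section{Outlook}

The picture suggested in \cite{L}, in which an object disappears and later reappears, is realized in exactly one of the three cases. A particle heavier than $m_c$ passes to the second branch of its hyperbola with the probability (\ref{T}). By (\ref{KE}), the sharp classical threshold is spread over a range of masses of order $h/2\pi L$. Beyond this range the probability falls as $\exp[-2\pi L(m-m_c)/h]$. If $L$ is of cosmic size, the threshold is therefore extremely narrow. In the parabolic and elliptic cases nothing escapes through the forbidden domain.

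All statements concern one particle with the proper-time evolution of Section 3; we have not constructed a many-particle theory. Two one-particle questions also remain. The first is the analogue of (\ref{T}) for particles with spin, for which conditions (\ref{P}) fail. The second is the probability of reflection for $\lambda>0$, $\Delta>0$, where there is no classically forbidden domain.

\end{document}
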